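\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\ch}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{R_{\operatorname{class}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[Minimal ranks of universal quadratic lattices]{The values of the minimal rank of universal quadratic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every integer $n\ge 8$ there are infinitely many real quadratic fields over which the smallest rank of a universal quadratic lattice is exactly $n$. The bound $8$ is optimal. Together with the small values recorded by Daans, Kala and Man, this answers their question of which integers occur as the minimal rank. When $4\mid n$, we obtain the same result for classical lattices.
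\end{abstract}
\maketitle

\section{Introduction}

Four squares suffice to represent every positive integer, and no positive definite form in three variables does so. Over a totally real field $K$, the corresponding invariant is the smallest rank $R(K)$ of a \emph{universal} quadratic lattice, that is, of a positive definite integral lattice representing all totally positive integers of $K$. Allowing only \emph{classical} lattices, whose bilinear form is integral too, gives a second invariant $\Rc(K)\ge R(K)$. Both are finite for number fields by Hsia--Kitaoka--Kneser \cite{HKK}.

Much is known about the size of these invariants. They are unbounded over real quadratic fields by Blomer--Kala \cite{BK1} and Kala \cite{Ka}, and they are large for almost all such fields by Kala--Yatsyna--\.Zmija \cite{KYZ}. For recent lower bounds in higher degrees see \cite{Ol,Ya}. At the other extreme, Kala--Kominers--Oller--Yatsyna \cite{KKOY} have proved Kitaoka's conjecture that rank $3$ occurs for only finitely many number fields. Kim--Kim--Park \cite{KKP} showed that only finitely many real quadratic fields have $R(K)\le 7$, whereas Kim \cite{Ki} found a diagonal universal form of rank $8$ over infinitely many of them (see also \cite{Ko}).

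Exact values are much harder to obtain. In their study of infinite extensions, Daans--Kala--Man \cite[Section 7]{DKM} constructed fields of infinite degree for which $\Rc(K)$ is any prescribed power of $2$, and asked which integers occur as $R(K)$ or $\Rc(K)$. They report that $3,\dots,8$ occur for real quadratic fields, and describe the problem for number fields as wide open. We know of no number field for which a value above $8$ had been determined. Our result is the following.

\begin{thm}\label{thm:main}
For every integer $n\ge 8$ there are infinitely many real quadratic fields $K$ with $R(K)=n$. If $4\mid n$, there are infinitely many with $R(K)=\Rc(K)=n$.
\end{thm}

In view of \cite{KKP}, this gives a complete list of the values taken infinitely often.

\begin{cor}
An integer $n$ equals $R(K)$ for infinitely many real quadratic fields $K$ if and only if $n\ge 8$.
\end{cor}

The values $1$ and $2$ occur in infinite degree by \cite{DKM}. With the values $3,\dots,7$ reported there, which we do not reprove, it follows that \emph{every positive integer is $R(K)$ for some totally real field $K$}. For $\Rc$ our answer is only partial, see Subsection \ref{sec:ques}.

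Let us describe the proof. The indecomposable totally positive integers of a real quadratic field form a sequence $(A_i)$ with $A_{i-1}+A_{i+1}=c_iA_i$, where the integers $c_i$ are periodic \cite{DS,HK}. If the period is $\ell$, then assigning four squares to each $A_i$, modulo squares of units, gives the universal form of rank $8\ell$ of Kim and Blomer--Kala \cite{Ki,BK2}. Lower bounds come from forcing vectors to be orthogonal by the Cauchy--Schwarz inequality. We take from \cite{BK1,Ka} the idea of doing this in families with a prescribed period (cf.~\cite{Fr}), and from \cite{KKP} the idea of using rational multiples of a fixed element.

Three further ingredients make the two bounds meet. First, multiplication by a quaternion allows $A_i$ and its conjugate to share the same four dimensions. This lowers the rank to $4\ell+4$, which is optimal when the $c_i$ are suitably large. Second, when $c_i$ is $720$, $120$ or $48$, respectively one, two or three of the dimensions used for $A_i$ can be found inside those used for $A_{i-1}$ and $A_{i+1}$. The symmetry of the period would normally double this saving, so we place the small entries in the middle, where a saving and its mirror image exclude one another. Third, sharing fewer than four dimensions with the conjugate imposes a condition on the norm of $A_i$. We choose the field so that this condition holds or, when $n\equiv3\pmod 8$, so that its failure costs exactly one dimension.

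\section{Quadratic forms over the integers}

Let $K\subset\mathbb R$ be a real quadratic field. We write $\alpha'$ for the conjugate of $\alpha$, and $\alpha\preceq\beta$ if $\alpha\le\beta$ and $\alpha'\le\beta'$. A \emph{lattice} over $K$ is a finitely generated $\co_K$-submodule $\Lambda$, not necessarily free, of a totally positive definite quadratic space $(V,Q)$, such that $Q(\Lambda)\subseteq\co_K$. Its rank is $\dim K\Lambda$. The bilinear form $B$ is normalized by $B(x,x)=Q(x)$, so integrality amounts to $Q(x),2B(x,y)\in\co_K$ for generators $x,y$. The lattice is classical if $B(\Lambda,\Lambda)\subseteq\co_K$. The bilinear form of a rational quadratic form is denoted by $\beta$. A \emph{similitude with multiplier $N$} is a linear map which multiplies the values of the quadratic form by $N$.

We use the following known results. Put
$$(t_1,t_2,t_3,t_4)=(1,2,5,31).$$

\begin{thm}\label{thm:known}\leavevmode
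\begin{enumerate}[(a)]
\item \cite[pp.~112--113]{Di} The positive integers not represented by the following forms are exactly those listed, with $k,l\ge0$:
$$\begin{array}{ll}
x^2+y^2+2z^2: & 4^k(16l+14),\\
x^2+y^2+5z^2: & 4^k(8l+3),\\
x^2+2y^2+3z^2: & 4^k(16l+10),\\
x^2+2y^2+5z^2: & 25^k(25l+10),\ 25^k(25l+15),\\
2x^2+3y^2+6z^2: & 3l+1,\ 4^k(8l+7).
\end{array}$$
\item \cite{GPS} Every non-negative integer has the form $x^2+3y^2+z(z+1)/2$.
\item \cite{JKS} The form $x^2+y^2+yz+2z^2$ is regular. In particular, it represents every positive integer prime to $7$.
\item \cite{Co} The form $x^2+2y^2+yz+4z^2$ represents $1,\dots,30$. For $r\le4$, a positive definite integral form representing $1,\dots,t_r$ has rank at least $r$.
\item \cite{BH} A positive definite integral form is universal if it represents
\begin{gather*}
1,2,3,5,6,7,10,13,14,15,17,19,21,22,23,26,\\
29,30,31,34,35,37,42,58,93,110,145,203,290.
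\end{gather*}
\end{enumerate}
\end{thm}

Part (d) is elementary for $r\le3$, and is Conway's Little Methuselah Theorem for $r=4$. The $290$-theorem (e) is used only for $n=9$ and to shorten a finite verification in Lemma \ref{lem:table}.

Let $\ch$ be the quaternion order with $\zz$-basis $e_0=1,e_1,e_2,e_3$, where $e_1^2=-2$, $e_2^2=-3$ and $e_3=e_1e_2=-e_2e_1$. Its norm form is
$$\Phi(u)=u_0^2+2u_1^2+3u_2^2+6u_3^2 .$$
We put $b_j=\Phi(e_j)$. Besides $\Phi$ itself, we need some of its translates to be universal.

\begin{lem}\label{lem:shift}
Let $v_1,v_2\in\{0,1\}$ and $v_3\in\{0,\dots,4\}$. Then every integer $m\ge0$ equals $\Phi(u)+v_1u_1+v_2u_2+v_3u_3$ for some $u\in\zz^4$.
\end{lem}

\begin{proof}
Unless $v_1=v_2=0$, we take $u_3=0$. The case $(v_1,v_2)=(1,0)$ is Theorem \ref{thm:known}(b), as $2u_1^2+u_1$ runs over all triangular numbers.

For $(v_1,v_2)=(1,1)$, write $24m+5=2x^2+3y^2+6z^2$. Reduction modulo $8$ and $3$ shows that $x$ is prime to $6$, $y$ is odd and $z$ is even. Take $6u_2+1=\pm x$, $4u_1+1=\pm y$ and $2u_0=z$.

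For $(v_1,v_2)=(0,1)$, write $12m+1=x^2+y^2+2z^2$ with $x$ odd. A device of B.~W.~Jones lets us assume $3\nmid x$. Indeed, if $3\mid x$, then $3\mid z$, so $x+z\sqrt{-2}=3^k\omega$ with $k\ge1$ and $3\nmid\omega$. Choose $\pi=1\pm\sqrt{-2}$ with $\bar\pi\nmid\omega$. Then $\pi^{2k}\omega$ has the same norm, an odd multiple of $3$, and is not divisible by $3$, so its rational part is prime to $6$. Now $x=\pm(6u_2+1)$ and $12\mid y^2+2z^2$. Unique factorization in $\zz[\sqrt{-2}]$ gives $y^2+2z^2=12(u_0^2+2u_1^2)$, as required.

Finally let $v_1=v_2=0$. We may assume that $x^2+2y^2+3z^2$ misses $m$. Then $m\ge10$, and $m\equiv10\pmod{16}$ or $8\mid m$. The choice $u_3=-1$ leaves $m-6+v_3$, which satisfies neither congruence, except possibly in two cases. If $v_3=0$ and $8\mid m$, we double a solution for $m/4$. If $v_3=4$ and $m\equiv 10\pmod{16}$, a solution $u$ for $(m-2)/4$ gives the solution $(2u_0,2u_1,2u_2,-2u_3-1)$ for $m$. We conclude by induction.
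\end{proof}

\begin{lem}\label{lem:table}
Let $(c,M,J)$ be a row of the following table, and put $a_j=c/(4b_j)$.
$$\begin{array}{c|c|l|c|c}
\text{row}&c&M&J&(a_j)_{j\in J}\\ \hline
1&720&x^2+2y^2+yz+4z^2&\{3\}&30\\
2&120&x^2+2y^2&\{2,3\}&10,\,5\\
3&48&x^2&\{1,2,3\}&6,\,4,\,2\\
4&120&x^2+y^2+yz+2z^2&\{1\}&15\\
5&120&x^2+y^2+3z^2+xz+yz&\{3\}&5
\end{array}$$
Every integer $0\le a<c$ is the sum of a value of $M$ and $\sum_{j\in J}a_jv_j^2$, with $v_1,v_2\in\{0,1\}$ and $v_3\in\{0,\dots,4\}$.
\end{lem}

\begin{proof}
The bound on $v_3$ is automatic, since $c=24a_3$.

In row 1, $M$ represents $0,\dots,30$, as well as $63=M(7,2,1)$, $110=M(10,2,-1)$ and $203=M(14,1,1)$. Hence $M+30v_3^2$ represents all numbers in Theorem \ref{thm:known}(e).

In row 2, if $x^2+2y^2+5v_3^2$ misses $a<120$, then $a\equiv10,15\pmod{25}$, and it represents $a-10$.

In row 3, the integers below $48$ missed by $x^2+2v_3^2$ are
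$$5,7,10,13,14,15,20,21,23,26,28,29,30,31,35,37,39,40,42,45,46,47.$$
Subtract $6$ from $14,30,39$, subtract $10$ from $35,46$, and subtract $4$ from the others.

In row 4, $M$ represents $7$ and $14$. So if it misses $a$, then $a-15$ is positive and prime to $7$.

In row 5, we have $2M=(x+y+z)^2+(x-y)^2+5z^2$, so $M$ represents $a$ exactly when $X^2+Y^2+5Z^2$ represents $2a$. If it misses $a$, then $a-5$ is positive and odd, and so is represented.
\end{proof}

\begin{lem}\label{lem:quat}
Let $N\equiv1\pmod{24}$, with $N=1$ or $N>12^6$. Then $N=\Phi(\xi)$ for some $\xi\in1+12\ch$.
\end{lem}

\begin{proof}
Let $N>12^6$. There is $x\equiv1\pmod{12}$ with $0<x<12^3$ and $x^2\equiv N-288\pmod{12^3}$. Then $(N-x^2)/144$ is positive and congruent to $2$ modulo $12$. It is therefore a value of $2u_1^2+3u_2^2+6u_3^2$.
\end{proof}

\section{Families of real quadratic fields}

A \emph{chain} is a sequence $(c_1,\dots,c_{\ell-1})$ of integers $c_i\ge3$ with $\ell\ge2$ and $c_i=c_{\ell-i}$. We put $h=\lfloor\ell/2\rfloor$. Let $w_0,w_1$ be the standard basis of $\zz^2$, and define $w_2,\dots,w_\ell$ by $w_{i-1}+w_{i+1}=c_iw_i$. The integers $d_i=\det(w_0,w_i)$ satisfy the same recurrence, with $d_0=0$ and $d_1=1$. They increase, and consecutive ones are coprime. By symmetry there is a linear involution $\iota$, of determinant $-1$, with $\iota w_i=w_{\ell-i}$.

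An integral binary quadratic form $f$ is \emph{admissible} if it is $\iota$-invariant, $f(w_0)=1$, and its discriminant is $4D$ with $D>1$ squarefree and $D\equiv2,3\pmod4$. We also require $c_0\ge3$, where $c_0$ is defined by
$$f(xw_0+yw_1)=x^2+c_0xy+f(w_1)y^2.$$
Put $K=\qq(\sqrt D)$. Sending $w_0$ to $1$ and $w_1$ to $c_0/2+\sqrt D$ identifies $(\zz^2,f)$ with $\co_K$ and its norm form. Let $A_i$ be the image of $w_i$, and put $N_i=A_iA_i'=f(w_i)$. Then $\eps=A_\ell$ is a unit of norm $1$, and $\iota$ becomes $\alpha\mapsto\eps\alpha'$. We extend the sequences to all $i\in\zz$ by $A_{i+\ell}=\eps A_i$ and $c_{i+\ell}=c_i$.

\begin{lem}[cf.~\cite{DS,HK}]\label{lem:sail}
The $A_i$ are totally positive, $A_{-i}=A_i'$, $A_{i-1}+A_{i+1}=c_iA_i$, and
\begin{equation}\label{eq:ratio}
c_i-1<A_{i+1}/A_i<c_i,\qquad c_i-1<A'_{i-1}/A'_i<c_i .
\end{equation}
Each pair $A_i,A_{i+1}$ is a $\zz$-basis of $\co_K$, and every totally positive integer is $aA_i+bA_{i+1}$ for some $i$ and some integers $a,b\ge0$.
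\end{lem}

\begin{proof}
For $0\le i\le \ell$ we have $A_{-i}=\eps^{-1}A_{\ell-i}=A_i'$, and hence this holds for all $i$. As $A_1+A_1'=c_0$, the recurrence holds everywhere, and it gives the claim about bases. From $A_1>A_0=1$ we get $A_0<\dots<A_\ell$, so the whole sequence is positive and increasing. Dividing the recurrence by $A_i$ gives \eqref{eq:ratio}. Finally, $A_i/A_i'$ increases from $0$ to $\infty$, so the cones spanned by consecutive $A_i$ cover the totally positive quadrant.
\end{proof}

A \emph{family} is an infinite sequence of admissible forms for one fixed chain, along which $N_h\to+\infty$. We identify its members with their fields, and \emph{almost all} means all but finitely many. The $\iota$-invariant real forms with $f(w_0)=1$ make up an affine line with direction $w\mapsto\det(w_0,w)\det(w,w_\ell)$. Hence $c_0$, $D$ and $N_1,\dots,N_{\ell-1}$ all tend to $+\infty$ in a family.

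\begin{prop}\label{prop:families}\leavevmode
\begin{enumerate}[(a)]
\item Let $\ell=2h$, let $c_h$ be even, and let $\lambda>0$ be even, squarefree and prime to $d_h$. There is a family in which $N_h=\lambda q$ with primes $q\equiv1\pmod8$, $q\nmid\lambda$.
\item Let $\ell=2h\ge4$, and let $24$ divide $c_1,\dots,c_{\ell-1}$. There is a family in which $N_{h-1}$ is a square and $N_h\equiv1\pmod{24}$.
\item Let $\ell=2h+1$, and let $24$ divide $c_1,\dots,c_{\ell-1}$. There is a family in which $N_h$ is a square prime to $6$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ell=2h$, the invariant forms are $f(xw_{h-1}+yw_h)=Nx^2+c_haxy+ay^2$, with $N=N_{h-1}$ and $a=N_h$. Put
$$b=(c_h/2)^2a-N,\qquad X=c_hd_h/2-d_{h-1},\qquad \mu=d_{h-1}d_{h+1}=(c_hd_h/2)^2-X^2.$$
Then $D=ab$ and $\gcd(X,d_h)=1$. Since $w_0=d_hw_{h-1}-d_{h-1}w_h$, the condition $f(w_0)=1$ reads
\begin{equation}\label{eq:even}
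d_h^2N-\mu a=1,\qquad\text{or equivalently}\qquad aX^2-bd_h^2=1.
\end{equation}

(a) Take primes $q\nmid\lambda$ with $q\equiv1\pmod 8$ and $\lambda X^2q\equiv1\pmod{d_h^2}$. Put $a=\lambda q$ and define $b$ by \eqref{eq:even}. Then $b$ is prime to $a$ and $D\equiv2\pmod4$, so it remains to make $b$ squarefree. For an odd prime $p$, the condition $p^2\mid b$ confines $q$ to at most one class modulo $8p^2d_h^2$. By the Siegel--Walfisz theorem, the primes $p\le\log^2x$ exclude a proportion at most $\sum_{p\ge3}1/(p^2-p)+o(1)\le\frac12+o(1)$ of our primes $q\le x$. The larger $p$ satisfy $p\ll\sqrt x$ and exclude $O(x/\log^2x)$ integers. So infinitely many $q$ remain.

For (b) and (c) we use the following fact \cite{BB}. A separable polynomial in $\zz[t]$ whose irreducible factors have degree at most $3$ takes squarefree values at infinitely many positive integers, provided no square of a prime divides all its values.

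(b) Put $N=z^2$. Then
$$a=(d_h^2z^2-1)/\mu,\qquad b=\bigl(X^2z^2-(c_h/2)^2\bigr)/\mu,$$
so $D$ is a quartic polynomial in $z$ with distinct rational roots. Modulo a prime $p\nmid6\mu$ it is non-zero of degree less than $p$, so it takes a non-zero value. For each $p\mid6\mu$ we give a solution $z,a\in\zz_p$ of \eqref{eq:even} with $p^2\nmid D$.

If $p\ge5$, take $a=p$. Then $(1+\mu p)/d_h^2$ is the square of a unit, and $b$ is a unit. For $p=2,3$, note that $d_i\equiv0\pmod{24}$ for even $i$, and $d_i\equiv\pm1\pmod{24}$ for odd $i$. If $h$ is even, then $\mu\equiv-1\pmod{24}$ and we take $z=1$. If $h$ is odd, then $24\mid\mu$ and we may take $a=1$. In both cases $a\equiv1$ and $D\equiv-1$ modulo $24\zz_p$.

Now restrict $z$ to a residue class modulo a high power of $6\mu$ that approximates these solutions. On this class $a$ is an integer, $a\equiv1\pmod{24}$ and $D\equiv3\pmod4$, and the quoted fact applies to $D$.

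(c) The forms $f(xw_h+yw_{h+1})=z^2x^2+\sigma xy+z^2y^2$ are invariant. With $\mu=d_hd_{h+1}$, a multiple of $24$, the condition $f(w_0)=1$ reads $(d_h^2+d_{h+1}^2)z^2-\mu\sigma=1$. Then $D=\sigma^2/4-z^4$ satisfies
$$4\mu^2D=\bigl((d_{h+1}+d_h)^2z^2-1\bigr)\bigl((d_{h+1}-d_h)^2z^2-1\bigr).$$
For $p\nmid\mu$, the value of $D$ at $z=0$ is a $p$-adic unit. For $p\mid\mu$, the number $d_h^2+d_{h+1}^2$ is the square of a $p$-adic unit. So there is a solution in $\zz_p$ with $\sigma=0$, $z$ a unit and $D=-z^4$. We conclude as in (b).
\end{proof}

We call an index $0\le i\le\ell/2$, and its mirror image $\ell-i$, \emph{large} if
\begin{equation}\label{eq:large}
c_i\ge10^5\prod_{i<m<\ell-i}c_m,
\end{equation}
where an empty product is $1$. The indices $0$ and $\ell$ are large for almost all members of a family. We use four types of chains, in which all indices not mentioned are large.
\begin{center}
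\begin{tabular}{c|l|l}
type & length & exceptional entries\\ \hline
I & any & none\\
II & $\ell=2h+1$ & $c_h=c_{h+1}\in\{720,120,48\}$\\
III & $\ell=2h\ge4$ & $c_{h-1}=c_{h+1}=120$\\
IV & $\ell=2h$ & $c_h=120$
\end{tabular}
\end{center}
Such chains are built from the middle outwards, and we can take all entries divisible by $24$. For types I and IV we can instead arrange the hypotheses of Proposition \ref{prop:families}(a) for any given $\lambda$. Indeed $d_1=1$, and for $h\ge2$ we have $d_h=c_1\det(w_1,w_h)-\det(w_2,w_h)$, where the two determinants are coprime and independent of $c_1$.

\section{Construction of universal lattices}

Fix a field given by an admissible form. Let $\Sigma\subseteq\{1,\dots,\ell-1\}$ be one of the sets $\emptyset$, $\{h\}$, $\{h-1,h+1\}$. For each $i\in\Sigma$ choose two rows $(c_i,M_i,J_i)$ and $(c_i,\tilde M_i,\tilde J_i)$ of the table in Lemma \ref{lem:table}, possibly the same. If $\Sigma$ has two elements, we require the two sets $J_i\cup\tilde J_i$ to be disjoint. For the other indices $0\le i\le\ell$ put $M_i=\tilde M_i=(\ch,\Phi)$. We view all $M_i$, $\tilde M_i$ as $\zz$-lattices, with quadratic forms $\varphi_i$, $\tilde\varphi_i$.

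\begin{prop}\label{prop:construction}
Suppose that we are given a similitude $s_i\colon\tilde M_i\to M_i$ with multiplier $N_i$ for each $i\in\Sigma$, and an element $\xi_i\in\ch$ with $\Phi(\xi_i)=N_i$ for each $i\notin\Sigma$. Assume that $\xi_{i-1}+\xi_{i+1}\in12\ch$ for $i\in\Sigma$, and that $\xi_h+1\in12\ch$ if $\Sigma$ has two elements. Then there is a universal lattice over $K$ of rank $\sum_{i=0}^\ell\rank M_i$. It is classical if $\Sigma=\emptyset$.
\end{prop}

\begin{proof}
Equip $V=\bigoplus_{i=0}^\ell M_i\otimes K$ with the form $Q(x)=\sum A_i\varphi_i(x_i)$. Let $P$ be the $\zz$-module generated by the $M_i$ and the \emph{glue vectors}
$$g_{ij}=\frac{e_j^{(i-1)}+e_j^{(i+1)}}{2b_j}\qquad(i\in\Sigma,\ j\in J_i),$$
where the superscript indicates the summand. We have
$$Q(g_{ij})=\frac{A_{i-1}+A_{i+1}}{4b_j}=a_jA_i,\qquad 2B\bigl(g_{ij},e_j^{(i\pm1)}\bigr)=A_{i\pm1},$$
and $g_{ij}$ is orthogonal to all other basis vectors and glue vectors. So $Q(P)\subseteq\co_K$.

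We claim that $P$ represents $aA_i+bA_{i+1}$ for all $a,b\ge0$ and $0\le i<\ell$. If $i,i+1\notin\Sigma$, this holds because $\Phi$ is universal. For $i\in\Sigma$, take $x\in M_i$, $u\in M_{i-1}$ and $\hat u\in M_{i+1}$. The value of $Q$ at $x+u+\hat u+\sum v_jg_{ij}$ is
$$\Bigl(\varphi_i(x)+\sum a_jv_j^2\Bigr)A_i+\Bigl(\Phi(u)+\sum v_ju_j\Bigr)A_{i-1}+\Bigl(\Phi(\hat u)+\sum v_j\hat u_j\Bigr)A_{i+1}.$$
By Lemmas \ref{lem:table} and \ref{lem:shift}, the first coefficient can be any integer in $[0,c_i)$, while the other two are arbitrary non-negative integers. Since $c_iA_i=A_{i-1}+A_{i+1}$, the claim follows.

Build $\tilde P$ in the same way from the $\tilde M_i$ and $\tilde J_i$. For $i\notin\Sigma$, let $s_i$ be left multiplication by $\xi_i$. Define $\psi\colon\tilde P\to V$ by $\psi(y)=(A_i^{-1}s_iy_i)_i$. Then
$$Q(\psi y)=\sum A_i'\tilde\varphi_i(y_i),\qquad B(x,\psi y)=\sum\beta(x_i,s_iy_i)\qquad(x\in P,\ y\in\tilde P).$$
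By the first formula, $Q(\psi\tilde P)\subseteq\co_K$, and $\psi\tilde P$ represents $aA_i+bA_{i+1}$ for $-\ell\le i<0$.

We check on generators that $2B(x,\psi y)\in\zz$. This is clear if neither $x$ nor $y$ is a glue vector. If exactly one is, it follows from $\beta(e_j,\ch)=b_j\zz$, because left multiplication by $\xi_i$ and its adjoint, left multiplication by $\bar\xi_i$, both preserve $\ch$. If $x=g_{ij}$ and $y=g_{mk}$, then
$$B(x,\psi y)=\frac{\beta(e_j,\zeta e_k)}{4b_jb_k}.$$
Here $\zeta=\xi_{i-1}+\xi_{i+1}$ if $i=m$. If $i\ne m$, then $j\ne k$, and we may take $\zeta=\xi_h+1$. As $\zeta\in12\ch$, this value lies in $(3/b_k)\zz\subseteq\frac12\zz$.

Thus $\Lambda=\co_KP+\co_K\psi\tilde P$ is a lattice, and it is classical if $\Sigma=\emptyset$. Its set of values is stable under multiplication by $\eps^{\pm2}$, so it is universal by Lemma \ref{lem:sail}.
\end{proof}

\begin{cor}\label{cor:upper}
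The following bounds hold for almost all $K$ in a family.
\begin{enumerate}[(a)]
\item For any chain, $\Rc(K)\le4\ell+4$.
\item For type II and a family as in Proposition \ref{prop:families}(c), $R(K)\le4\ell+3$, $4\ell+2$, $4\ell+1$ when $c_h=720$, $120$, $48$, respectively.
\item For type III and a family as in Proposition \ref{prop:families}(b), $R(K)\le4\ell+1$.
\item For type IV, $R(K)\le4\ell+2$ if $N_h=u^2+2v^2$, and $R(K)\le4\ell+3$ if $N_h=5(u^2+2v^2)$, where $u,v\in\zz$.
\end{enumerate}
\end{cor}

\begin{proof}
Elements $\xi_i$ of norm $N_i$ always exist, which gives (a) with $\Sigma=\emptyset$. Note that $N_i=N_{\ell-i}$ and $N_{i-1}\equiv N_{i+1}\pmod{c_i}$, and that each $N_i$ is $1$ or tends to infinity.

For (b) take $\Sigma=\{h\}$, with both rows equal to row 1, 2 or 3. For (c) take $\Sigma=\{h-1,h+1\}$, with row 2 twice at $h-1$ and row 4 twice at $h+1$. In both cases $s_i$ is multiplication by the integer $\sqrt{N_i}$. The norms $N_{i\pm1}$ for $i\in\Sigma$ are $1$ modulo $24$, so Lemma \ref{lem:quat} and suitable signs give the $\xi_{i\pm1}$.

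For (d) take $\Sigma=\{h\}$ and $\xi_{h+1}=-\xi_{h-1}$. Let $\tilde M_h$ be the form $x^2+2y^2$ of row 2, which has a similitude to itself with multiplier $u^2+2v^2$. In the first case put $M_h=\tilde M_h$. In the second take $M_h$ from row 5, which contains the orthogonal vectors $(1,2,0)$ and $(-1,-1,2)$, with values $5$ and $10$.
\end{proof}

\section{Lower bounds for the rank}

In this section $\Lambda$ is an arbitrary universal lattice over a field given by an admissible form.

\begin{lem}\label{lem:box}
Let $\gamma\in\co_K$ satisfy $\gamma^2\preceq\rho^2A_i^2$, where $0\le2\rho\le c_i-2$. Then $\gamma\in\zz A_i$.
\end{lem}

\begin{proof}
If $\gamma=xA_i+yA_{i+1}$, then $\gamma/A_i-\gamma'/A_i'=y(A_{i+1}/A_i-A_{i+1}'/A_i')$. The last factor exceeds $c_i-2$ by \eqref{eq:ratio}, so $y=0$.
\end{proof}

\begin{lem}\label{lem:block}
Let $r\le3$ and $c_i\ge48$, or $r=4$ and $c_i\ge120$. There are linearly independent $x_{i1},\dots,x_{ir}\in\Lambda$ with $2B(x_{ij},x_{ik})\in\zz A_i$ and $Q(x_{ij})/A_i\in\{1,\dots,t_j\}$.
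\end{lem}

\begin{proof}
Suppose that the first $r-1$ vectors have been found. Choose $y_t\in\Lambda$ with $Q(y_t)=tA_i$ for $1\le t\le t_r$. The Cauchy--Schwarz inequality and Lemma \ref{lem:box}, with $\rho=2\sqrt{10}$ or $2\sqrt{155}$, give $2B(y_t,x_{ij})\in\zz A_i$ for $j<r$. So if all $y_t$ lay in the $K$-span of these $x_{ij}$, they would lie in their $\qq$-span. They would then generate a $\zz$-module of rank less than $r$ on which $Q/A_i$ is an integral form representing $1,\dots,t_r$. This contradicts Theorem \ref{thm:known}(d), so some $y_t$ can serve as $x_{ir}$.
\end{proof}

We call these vectors the \emph{$i$-th block}, of size $r$, and write $U_i$ for their $\qq$-span. For vectors $x,y$ in blocks $i,j$ of sizes $r,s$, the element $\gamma=2B(x,y)\in\co_K$ satisfies
\begin{equation}\label{eq:CS}
\gamma^2\preceq\tau A_iA_j,\qquad\tau=4t_rt_s\le62^2.
\end{equation}

\begin{lem}\label{lem:cross}
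Let $\gamma\in\co_K$ satisfy \eqref{eq:CS}, with $0\le i<j\le\ell$.
\begin{enumerate}[(a)]
\item If $i$ is large and $i+j\le\ell$, then $\gamma=gA_i$ with $g\in\zz$ and $g^2\prod_{i<m\le j}(c_m-1)\le\tau$. In particular, $\gamma=0$ if some index in $(i,j]$ is large.
\item If $j=i+1$ and $\tau\le\min(c_i,c_{i+1})-3$, then $\gamma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:ratio} and \eqref{eq:large}, both $A_j/A_i$ and $A_j'/A_i'$ are at most $10^{-5}c_i^2$. So Lemma \ref{lem:box} applies with $\rho=c_i/5$. The bound on $g$ follows from $g^2A_i'\le\tau A_j'$.

(b) Suppose $\gamma=xA_i+yA_{i+1}\ne0$. If $|y|\ge|x|$, put $\theta=A_{i+1}/A_i$. Then $(\theta-1)^2\le(x+\theta y)^2\le\tau\theta$, so $\tau>\theta-2>c_i-3$. If $|x|\ge|y|$, the other embedding gives $\tau>c_{i+1}-3$.
\end{proof}

Replacing $\gamma$ by $\eps\gamma'$ replaces $(i,j)$ by its mirror image $(\ell-j,\ell-i)$. So (a) has a counterpart for $j$ large and $i+j\ge\ell$, in which $\gamma$ is a multiple of $A_j$. We shall use both versions.

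The next lemma reduces linear dependence over $K$ to linear dependence over $\qq$.

\begin{lem}\label{lem:rational}
Fix a family and a constant $C$. For almost all $K$ the following holds. If $x_1,\dots,x_k\in\Lambda$ with $k\le C$, and each $2B(x_a,x_b)$ has the form $gA_i$ with $g\in\zz$, $|g|\le C$ and $0\le i\le\ell$, then the spans of these vectors over $\qq$ and over $K$ have the same dimension.
\end{lem}

\begin{proof}
The coordinates of the $A_i$ in the basis $1,A_1$ depend only on the chain. So the matrix $(2B(x_a,x_b))$ is $G_0+A_1G_1$, with integer matrices $G_0,G_1$ from a finite set. For almost all $K$, the number $A_1$ is not a root of any non-zero minor of any of the matrices $G_0+tG_1$. The dimension over $K$ is then at least the rank of $G_0+(c_0/2)G_1$. This is the Gram matrix for the positive definite $\qq$-bilinear form $\Tr_{K/\qq}B$, so its rank is the dimension over $\qq$. The opposite inequality is trivial.
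\end{proof}

\begin{prop}\label{prop:lower}
For almost all $K$ in a family, $R(K)$ is at least
\begin{itemize}
\item $4\ell+4$ for type I,
\item $4\ell+3$, $4\ell+2$, $4\ell+1$ for type II with $c_h=720$, $120$, $48$, respectively,
\item $4\ell+1$ for type III,
\item $4\ell+2$ for type IV.
\end{itemize}
\end{prop}

\begin{proof}
Choose a block for every $0\le i\le\ell$, of size $4$ unless stated otherwise. In each case the total number of vectors will be the asserted bound, and their inner products will satisfy the hypothesis of Lemma \ref{lem:rational}. So it suffices to show that the sum of the $\qq$-spaces $U_i$ is direct. Note that $U_i\cap U_{i+1}=0$, because $\qq A_i\cap\qq A_{i+1}=0$.

\emph{Type I.} All blocks are orthogonal by Lemma \ref{lem:cross}(a).

\emph{Type II.} Give the blocks $h,h+1$ the sizes $(4,3)$, $(3,3)$ or $(3,2)$, according as $c_h=720$, $120$ or $48$. They are orthogonal by Lemma \ref{lem:cross}(b), since $\tau=620$, $100$ or $40$. The pairs $(h-1,h+1)$ and $(h,h+2)$ are orthogonal by Lemma \ref{lem:cross}(a), since $62^2<719^2$ and $620<47^2$. By the same lemma, the only pairs that can fail to be orthogonal are $(h-1,h)$ and $(h+1,h+2)$. Hence the sum is direct.

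\emph{Type IV.} Give the blocks $h,h+1$ size $3$. They are orthogonal, as $\tau=100$. Only the pair $(h-1,h)$ remains, and again the sum is direct.

\emph{Type III.} Give the blocks $h-1,h,h+1$ size $3$. By Lemma \ref{lem:cross}, the only pairs that can fail to be orthogonal are $(h-2,h-1)$, $(h+1,h+2)$ and $(h-1,h+1)$. For the first two, $2B$ takes values in $\zz A_{h-2}$ and $\zz A_{h+2}$. For the third, $A_{h-1}A_{h+1}\preceq c_hA_h^2$. So by Lemma \ref{lem:box}, the values of $2B$ between these blocks form a matrix $A_hE$, where $E$ has integer entries bounded by $10\sqrt{c_h}$.

Let $A_{h-1}G_-$ and $A_{h+1}G_+$ be the matrices of $2B$ on the blocks $h-1$ and $h+1$. The $G_\pm$ are integer matrices, and $0<\det G_\pm\le2\cdot4\cdot10=80$ by Hadamard's inequality. Consider an integer relation between the vectors of the blocks $h\pm1$ and $h\pm2$. Let $y_\pm\in\zz^3$ be its coefficients in the blocks $h\pm1$. Pair the relation with the block $h\pm1$ and reduce modulo $\zz A_{h\pm2}$. Since $A_h=120A_{h\pm1}-A_{h\pm2}$, we get
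$$G_-y_-=-120\,Ey_+,\qquad G_+y_+=-120\,E^{\mathsf T}y_-.$$
If one of $y_\pm$ vanishes, then both do, and the relation is trivial. Otherwise let $m_\pm>0$ be the greatest common divisor of the entries of $y_\pm$. Multiplying by the adjugate matrices gives $120m_+\mid m_-\det G_-$ and $120m_-\mid m_+\det G_+$. Then $120^2\le80^2$, a contradiction.
\end{proof}

To reach the ranks $n\equiv3\pmod8$, we show that for type IV the norm $N_h$ can obstruct equality.

\begin{prop}\label{prop:plusone}
There is an even squarefree integer $\lambda$ of the form $5(u^2+2v^2)$ with the following property. In any family of type IV in which $N_h$ is a squarefree multiple of $\lambda$, almost all $K$ satisfy $R(K)\ge4\ell+3$.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ has rank $4\ell+2$, and choose blocks of size $4$ for all $0\le i\le\ell$. On $U_i$ write $Q=A_i\varphi_i$. By Lemma \ref{lem:cross}, only the pairs $(h,h\pm1)$ can fail to be orthogonal. The values of $2B$ between them form $4\times4$ matrices $A_{h\pm1}C_\pm$, where $C_\pm$ has bounded integer entries and its upper left $3\times3$ corner is zero. In particular $\rank C_\pm\le2$.

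\emph{Step 1: an orthogonal decomposition.} By Lemma \ref{lem:rational} and the preceding proof, the rational relations between our $4\ell+4$ vectors form a plane. Each has the form $x_-+x+x_+=0$ with $x\in U_h$ and $x_\pm\in U_{h\pm1}$, and is determined by $x$. These $x$ therefore form a plane $W\subset U_h$. If $y\in U_h$ is orthogonal to $U_{h-1}$, then for $x\in W$ we have
$$B(x,y)=-B(x_+,y)\in\qq A_h\cap\qq A_{h+1}=0.$$
Such $y$ form a space of dimension $4-\rank C_-\ge2$. So this space is the orthogonal complement $U$ of $W$ in $U_h$, and $\rank C_-=2$. By symmetry, $U$ is also orthogonal to $U_{h+1}$. Thus $K\Lambda$ is the orthogonal sum of $KU$ and the $KU_i$ with $i\ne h$.

\emph{Step 2: the possible planes $U$.} Let $T$ be the $\zz$-span of $x_{h1},x_{h2},x_{h3}$, and define $\chi\colon T\to\zz$ by $2B(x,x_{h-1,4})=\chi(x)A_{h-1}$. Since $C_-$ has rank $2$ and a zero corner, $U$ is the kernel of $\chi$ on $\qq T$. The Cauchy--Schwarz inequality in the second embedding gives
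$$119\,\chi(x)^2\le124\,\varphi_h(x)\qquad(x\in T).$$
So $(U,\varphi_h)$ belongs to a finite set of isometry classes, independent of the chain.

Moreover, $U$ represents $1$ or $2$. This is clear if $\chi$ vanishes at $x_{h1}$ or $x_{h2}$. Otherwise we may change signs so that $\chi(x_{h1})=\chi(x_{h2})=1$. Then $\varphi_h(x_{h1}+x_{h2})\ge4$, and so $x_{h1}-x_{h2}\in U$ has value at most $2$ by the parallelogram law. Let $\mathcal U$ be a finite set of diagonal forms, each representing $1$ or $2$, that contains a form isometric to every possible $U$.

\emph{Step 3: comparison with the conjugates.} Apply the same arguments to the elements $A_i'$, with the two embeddings interchanged. This gives a second decomposition of $K\Lambda$, by rational spaces $\tilde U_i$ ($i\ne h$) and $\tilde U$, on which $Q=A_i'\tilde\varphi_i$. Let $S$ and $\tilde S$ be the rational sums of the spaces in the two decompositions.

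If $x,y$ are block vectors of the first and second kind, then $\gamma=2B(x,y)$ satisfies $|\gamma|,|\gamma'|\le62\sqrt\eps$. Since $\eps-\eps'=2d_\ell\sqrt D$, we get $|\gamma-\gamma'|<2\sqrt D$ for almost all $K$, and so $\gamma\in\zz$. Hence $B(S,\tilde S)\subseteq\qq$. It follows that each $y\in\tilde S$ can be written as $\sum_iA_i^{-1}s_i(y)$, with $s_i(y)\in U_i$ for $i\ne h$ and $s_h(y)\in U$. The $\qq$-linear map $s=(s_i)\colon\tilde S\to S$ is injective, hence bijective, and
$$B(y,z)=\sum_i\frac{\beta(s_iy,s_iz)}{N_i}A_i'\qquad(y,z\in\tilde S).$$
For $y\in\tilde U$ the left side lies in $\qq A_h'$. Choosing $z$ with $s(z)=s_i(y)$ shows that $s_i(y)=0$ for $i\ne h$. Therefore $s_h\colon(\tilde U,\tilde\varphi_h)\to(U,\varphi_h)$ is a similitude with multiplier $N_h$.

\emph{Step 4: the choice of $\lambda$.} For each square class $d\ne2$ that is the determinant of a form in $\mathcal U$, choose a prime $p_d>5$ at which all coefficients of these forms are units, with $\bigl(\frac{-2}{p_d}\bigr)=1$ and $\bigl(\frac{-d}{p_d}\bigr)=-1$. A form in $\mathcal U$ of determinant class $2$ is rationally equivalent to $x^2+2y^2$, and we put $p_2=5$. For every $d$, the non-zero values of the forms in $\mathcal U$ of determinant class $d$ then have even valuation at $p_d$.

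Let $\lambda$ be the least common multiple of $10$ and the $p_d$. It has the required shape. The similar planes $U$ and $\tilde U$ have the same determinant class $d$, so $N_h$ has even valuation at $p_d$. This is impossible if $N_h$ is a squarefree multiple of $\lambda$.
\end{proof}

\section{The values of the minimal rank}

The rank $9$ lies below the range of type III and needs a separate example.

\begin{prop}\label{prop:nine}
Let $t\ge2000$ be such that $46t^2-1$ is squarefree, and let $K=\qq\bigl(\sqrt{46(46t^2-1)}\bigr)$. Then $R(K)=9$.
\end{prop}

\begin{proof}
The field comes from the chain $(2t)$ and the admissible form $x^2+92txy+46y^2$. Here $N_1=46$ and $\eps=A_1^2/46$. In a universal lattice choose blocks $0,1,2$ of sizes $3,4,2$. The middle block is orthogonal to the others by Lemma \ref{lem:cross}(b). Between the outer blocks, \eqref{eq:CS} reads $\gamma^2\preceq\frac{40}{46}A_1^2$, so $\gamma=0$ by Lemma \ref{lem:box}. Thus $R(K)\ge9$.

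For the upper bound let $M=\zz^4$ with the form
$$\varphi=(x^2+xy+6y^2)+(2z^2+zw+3w^2).$$
The first summand represents all squares and $23,200,288$. The second represents $0$, $2$, $3$, $4$, $6$, $9$, $12$, $13$, $18$, $24$, $26$, $29$. Sums of these values cover the list in Theorem \ref{thm:known}(e), so $\varphi$ is universal. Let $M^\#=\{y\in\qq^4\mid2\beta(y,M)\subseteq\zz\}$. Both summands have discriminant $-23$, so $(M^\#,23\varphi)$ is isometric to $(M,\varphi)$. As $\varphi(A_1y)=2\eps\cdot23\varphi(y)$, the module $\Lambda_0=\co_KM+\co_KA_1M^\#$ is a lattice of rank $4$ representing $m$ and $2m\eps$ for all integers $m\ge0$.

Next choose $\xi\in\ch$ with $\Phi(\xi)=46$. With the form $A_1\Phi$, the module $\Lambda_1=\co_K\ch+\co_KA_1^{-1}\xi\ch$ is a lattice of rank $4$ representing all $mA_1$ and $mA_{-1}$. So $\Lambda_0\perp\langle\eps\rangle$ represents all $mA_i$ with $i$ even, and $\Lambda_1$ all those with $i$ odd. Their orthogonal sum is universal by Lemma \ref{lem:sail}.
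\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=8$ follows from \cite{Ki,KKP}. The case $n=9$ is Proposition \ref{prop:nine}, since $46t^2-1$ is squarefree infinitely often by \cite{BB}. Each $n\ge10$ appears in the following table for some $h\ge1$. Choose a chain and a family as indicated.
\begin{center}
\begin{tabular}{l|c|c|l}
$n$ & $\ell$ & type & family from Proposition \ref{prop:families}\\ \hline
$8h+1$, $h\ge2$ & $2h$ & III & (b)\\
$8h+2$ & $2h$ & IV & (a), $\lambda=2$\\
$8h+3$ & $2h$ & IV & (a), $\lambda$ from Proposition \ref{prop:plusone}\\
$8h+4$ & $2h$ & I & (a), $\lambda=2$\\
$8h+5$ & $2h+1$ & II, $c_h=48$ & (c)\\
$8h+6$ & $2h+1$ & II, $c_h=120$ & (c)\\
$8h+7$ & $2h+1$ & II, $c_h=720$ & (c)\\
$8h+8$ & $2h+1$ & I & (c)
\end{tabular}
\end{center}
A prime $q\equiv1\pmod8$ has the form $u^2+2v^2$, so in the two rows of type IV the norm $N_h$ is as required in Corollary \ref{cor:upper}(d). For almost all $K$ in the family, Corollary \ref{cor:upper} gives $R(K)\le n$, and $\Rc(K)\le n$ in type I. Propositions \ref{prop:lower} and \ref{prop:plusone} give $R(K)\ge n$.
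\end{proof}

\subsection{Questions}\label{sec:ques}
Our glue vectors have half-integral inner products, so the lattices containing them are not classical. The classical part of the question of Daans--Kala--Man is thus settled here only for multiples of $4$.

\begin{ques}
Is every integer $n\ge8$ equal to $\Rc(K)$ for infinitely many real quadratic fields $K$?
\end{ques}

Our lower bounds depend on the scarcity of small integers in $K$, which is hard to preserve when passing to infinite extensions.

\begin{ques}
Is every positive integer equal to $R(K)$ for some totally real field $K$ of infinite degree?
\end{ques}

\end{document}
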